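# A sum rule and a conservation law for the gap underlying the memory-dip of electron-glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on Ge$_x$Te and other Anderson insulators suggest that the memory-dip is generic, with an energy scale set by carrier-concentration and not by microstructure. We prove three results that support and sharpen this view. They hold in the standard model of interacting localized electrons, in the limit of a constant bare density of states, for any dimension and interaction strength. First, the area missing from the normalized single-particle density of states equals a Thomas-Fermi screening energy at every temperature. For point charges in three dimensions this energy is $e^2q/\kappa$, where $q^2=4\pi e^2(\partial n/\partial\mu)/\kappa$. Second, the area is conserved out of equilibrium. It survives any finite sequence of quenches and gate-voltage steps, whatever the hopping rates and waiting times. Third, when the Fermi level is swept through the frozen levels of an equilibrated sample, the hopping conductance is statistically smaller than its value far from the equilibration point. The anomaly is therefore always a dip. The length of the relaxation times is not derived.

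## I. Introduction

Coulomb interactions deplete the single-particle density of states (DOS) of an Anderson insulator near the Fermi energy [1,2]. If the electrons rearrange slowly, this Coulomb gap lags behind a moving Fermi level. This is the usual explanation of the memory-dip, the conductance minimum found at the gate voltage where an electron-glass was equilibrated [3,4].

Ovadyahu observed a memory-dip and slow relaxation in strongly-localized Ge$_x$Te films [5]. This was the seventh material to show these effects. The seven differ widely in structure, but all have a large carrier-concentration $N$, and the width of the dip grows with $N$ [6,7]. He took this as support for the conjecture that electron-glass effects are generic in Anderson insulators with large $N$. A list of materials cannot establish such a conjecture. Nor does it tell us which quantity is insensitive to the details.

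Existing theories of the dip use kinetic or percolation approximations [3,4], independent slow fluctuators [8,9], or mean-field dynamics [10]. The work closest to ours is that of Müller and Pankov [11], which builds on Ref. [12]. In a replica mean-field treatment of the high-temperature phase, they expressed the DOS through a Gaussian kernel whose width is set by an Onsager reaction term. Blanter and Raikh [13] used a pair-transposition equation, and found a high-temperature correction to the DOS with zero net area. It has also long been argued that disorder-averaged screening has the Thomas-Fermi form despite the gap [14].

This work shows that the area of the gap can be found exactly. It equals the Onsager term evaluated with the thermodynamic DOS. No mean-field or Gaussian assumption is needed, and the equality persists at low temperatures and in metastable states. We then prove the sign of the conductance anomaly. To our knowledge, neither the exact sum rule, in or out of equilibrium, nor the sign theorem has been established before.

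### A. Model and definitions

We use the Efros model [2], with $k_B=1$ and $\beta=1/T$. Site $i$ has position $x_i$, bare energy $\phi_i$ and charge $\sigma_i=n_i-\frac12$. The energy is

$$H=\sum_i\phi_i\sigma_i+Q,\qquad Q=\frac12\sum_{i,j}U_{ij}\sigma_i\sigma_j,\tag{1}$$

where $U_{ij}=U(x_i,x_j)$. The diagonal terms add only a constant. We assume that the kernel $U$ is symmetric, positive semidefinite and bounded, $|U|\le u$. This covers the electrostatic interaction between charge clouds of finite size, with or without gates and dielectric inhomogeneities.

The pairs $(x_i,\phi_i)$ form a Poisson process with intensity

$$g(\phi)\,\nu(dx)\,d\phi,\qquad g(\phi)=e^{-\phi^2/2W^2}.$$

The bare DOS $\nu$ is any finite measure on the sample, so the sample need not be homogeneous. A constant bare DOS means the limit $W\to\infty$ at fixed $\nu$, $U$ and $T>0$. The number of sites is then of order $W$. Constants denoted by $C$, and those in $O(\cdot)$, may depend on the sample and temperature but not on $W$.

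The potential at $x$, the single-particle level of site $i$, and the cost of changing its occupation are

$$V(x)=\sum_jU(x,x_j)\sigma_j,\qquad \varepsilon_i=\phi_i+\sum_{j\ne i}U_{ij}\sigma_j,\qquad w_i=-2\sigma_i\varepsilon_i .$$

We write the mean number of levels in $dx\,d\varepsilon$ as $\rho(x,\varepsilon)\,\nu(dx)\,d\varepsilon$. Without interactions, $\rho\to1$.

Let $U_x=U(x,\cdot)$, and define $(\hat Uv)(x)=\int U(x,x')v(x')\,\nu(dx')$. The energy that appears in the sum rule is

$$A(x)=\int U_x\,\big[(1+\hat U)^{-1}U_x\big]\,d\nu .\tag{2}$$

It is the difference between the bare and the Thomas-Fermi screened interaction at zero distance. It is positive unless $U_x$ vanishes $\nu$-almost everywhere.

The thermal average in a given sample, with a bounded external potential $v(x_i)$ added to each $\phi_i$, is denoted by $\langle\cdot\rangle_v$. The symbol $\mathbb E_v$ includes the disorder average as well, and $\mathbb E=\mathbb E_0$.

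### B. Calculation techniques

We use three elementary facts throughout.

The first is the Mecke formula [15]. To average a sum over the sites of a Poisson process, one adds a site to the process and integrates its coordinates against the intensity. Sums over $k$ distinct sites are treated by adding $k$ sites.

The second concerns reversing the charges in a set $B$. With $\delta_i=-2\sigma_i$, this costs the energy

$$E(B)=\sum_{i\in B}w_i+\frac12\sum_{i\ne j\in B}U_{ij}\delta_i\delta_j .$$

Positivity and boundedness of $U$ give

$$\sum_{i\in B}\Big(w_i-\frac u2\Big)\le E(B)\le\sum_{i\in B}w_i+\frac u2|B|^2 .\tag{3}$$

The third is that a bounded potential hardly changes the statistics of a wide band. This is a form of statistical tilt symmetry [16]. Given the positions, the $\phi_i$ are independent Gaussians. Shifting them by $v$ is equivalent to weighting the disorder by

$$L_v=e^{\theta-s/2},\qquad \theta=\frac1{W^2}\sum_i\phi_iv(x_i),\qquad s=\frac1{W^2}\sum_iv(x_i)^2 .$$

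The number of sites is Poissonian with a mean of order $W$, so Gaussian integration gives

$$\mathbb E(L_v-1)^2=\mathbb E(e^s-1)=O(W^{-1}),\qquad \mathbb E(L_v-1-\theta)^2=\mathbb E(e^s-1-s)=O(W^{-2}).\tag{4}$$

The following estimates are uniform in $x$, and uniform in $v$ for a given bound on $|v|$.

**Lemma 1.** *For each positive integer $k$, $\ \mathbb E_vV(x)^{2k}=O(W^k)$.*

*Proof.* Take $v=0$ and first drop $Q$ from $H$. After the disorder average, the charges have independent symmetric signs. Only terms in which every index occurs an even number of times survive in the mean of $Q^k$, which is therefore $O(W^k)$.

Restoring the weight $e^{-\beta Q}$ can only lower $\langle Q^k\rangle$ in each sample, because the weight decreases with $Q\ge0$. The Cauchy-Schwarz inequality for $U$ gives $V(x)^2\le2uQ$, which settles $v=0$. For other $v$, apply the Cauchy-Schwarz inequality to $\mathbb E(V^{2k}L_v)$. ∎

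**Lemma 2.** *In equilibrium, consider $k$-tuples of distinct sites with prescribed charges. Their mean density with respect to $\prod_i\nu(dx_i)\,dw_i$ is at most 1 if all $w_i\ge0$. In general it is at most*

$$e^{\beta uk^2/2}\prod_{i=1}^k\min(1,e^{\beta w_i}).$$

*Consequently, for fixed $\gamma>0$ and $w_*$, every moment of $\sum_i\ln(1+e^{-\gamma(w_i-w_*)})$ is bounded independently of $W$. The same holds in an external potential, if it is included in $w_i$.*

*Proof.* Add the $k$ sites. For a fixed configuration $\sigma$ of all the charges, their bare energies determine $w_1,\dots,w_k$ with unit Jacobian. The density is thus the disorder average of

$$\sum_{\sigma_{\rm rest}}p(\sigma)\prod_{i\le k}g(\phi_i),$$

where $p$ is the Gibbs probability and the sum runs over the other charges.

Let $B=\{i\le k:w_i<0\}$, and let $\sigma^B$ be the configuration with these charges reversed. Then

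$$p(\sigma)=e^{\beta E(B)}p(\sigma^B)\le e^{\beta E(B)}\,p(\sigma_{\rm rest}\mid\sigma^B_1,\dots,\sigma^B_k).$$

The conditional probability does not involve $\phi_1,\dots,\phi_k$, and it sums to one. The density bounds follow from $g\le1$ and Eq. (3).

Each moment in the second statement is a finite sum of integrals against these densities. The integrals converge because the summand decays exponentially as $w\to\infty$ and grows only linearly as $w\to-\infty$. ∎

**Lemma 3.** *The mean potential $M_v(x)=\mathbb E_vV(x)$ satisfies*

$$M_v=-(1+\hat U)^{-1}\hat Uv+O(W^{-1/2}).\tag{5}$$

This is the averaged screening law of Ref. [14]. We need it for potentials that are not weak.

*Proof.* Particle-hole symmetry gives $\mathbb EV=0$. Lemma 1 and Eq. (4) then give

$$M_v(x)=\mathbb E[V(x)L_v]=\mathbb E[V(x)\theta]+O(W^{-1/2}).\tag{6}$$

Since $\theta$ is linear in $v$, so is $M_v$, up to the stated error.

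Now add a site at $(x,\phi)$. Its mean charge is $-\frac12\tanh[\beta(\phi+r)/2]$, where

$$r=v(x)+\int_{-1/2}^{1/2}\langle V(x)\rangle_{v+tU_x}\,dt .$$

The integral is the change in free energy of the other sites when the added charge goes from $-\frac12$ to $\frac12$. By Eq. (6), $\mathbb Er=v(x)+M_v(x)+O(W^{-1/2})$.

The function $\Phi(r)=\frac12\int g(\phi)\tanh[\beta(\phi+r)/2]\,d\phi$ is odd. Its derivative is the average of $g$ over a distribution with mean $-r$ and variance $\pi^2T^2/3$. Since $1-\phi^2/2W^2\le g\le1$,

$$|\Phi(r)-r|\le\frac{|r|^3+\pi^2T^2|r|}{6W^2}.$$

By Lemma 1 the right side has mean $O(W^{-1/2})$. The mean charge density is therefore $-[v+M_v+O(W^{-1/2})]\,\nu(dx)$, and

$$M_v=-\hat U(v+M_v)+O(W^{-1/2}).$$

The operator $(1+\hat U)^{-1}$ is a contraction on $L^2(\nu)$, and $\hat U$ maps $L^2(\nu)$ boundedly into bounded functions. Hence $(1+\hat U)^{-1}=1-\hat U(1+\hat U)^{-1}$ is bounded in the supremum norm, and Eq. (5) follows. ∎

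The expression for the mean charge density also identifies $\nu$ as the thermodynamic DOS, $\partial n/\partial\mu$.

## II. Results and discussion

### A. The area of the gap is fixed by the thermodynamic density of states

**Result 1.** *In equilibrium, $\rho(x,\varepsilon)=1-D(x,\varepsilon)+O(W^{-1})$ on bounded energy intervals. The depletion $D$ is even in $\varepsilon$, does not increase with $|\varepsilon|$, and satisfies $0\le D\le\min(1,C/\varepsilon^2)$. At every $T>0$,*

$$\int_{-\infty}^\infty D(x,\varepsilon)\,d\varepsilon=A(x)+O(W^{-1/2}).\tag{7}$$

*Proof.* Add a site at $(x,\phi)$. When its charge is $\pm\frac12$, the other sites feel the potential $v=\pm U_x/2$. Let $Y$ be their free energy in the first case minus that in the second. The added site is occupied with probability $f(\phi+Y)$, where $f$ is the Fermi function. Its level is $\varepsilon=\phi+V(x)$.

Put $y=V(x)-Y$. Let $P_\pm$ be the distributions of $y$, over disorder and thermal fluctuations, in the two potentials. Taking the ratio of Gibbs weights gives

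$$dP_+=e^{-\beta y}\,dP_-,$$

a relation familiar from free-energy calculations [17]. With $P=(P_++P_-)/2$, it becomes $dP_\pm=2f(\pm y)\,dP$. Particle-hole symmetry makes $P_+$ the mirror image of $P_-$, so $P$ is even.

Integration over $\phi$ at fixed $\varepsilon$ produces a factor $g(\varepsilon-V)$. Replacing it by 1 raises $\rho$ by $O(W^{-1})$, according to Lemma 1. We define $D$ by the resulting expression,

$$1-D=\int f(\varepsilon-y)\,dP_++\int f(y-\varepsilon)\,dP_-=\int\frac{\cosh a}{\cosh b\,\cosh(a-b)}\,dP,$$

where $a=\beta\varepsilon/2$ and $b=\beta y/2$. In particular, $1-\rho\ge D$. The mean-field formula of Ref. [11] has this form, with $P_\pm$ approximated by Gaussians.

Averaging the integrand over $b\to-b$ gives

$$D(x,\varepsilon)=\int\frac{\sinh^2b}{\cosh^2a+\sinh^2b}\,dP(y).\tag{8}$$

This proves that $D$ is even, is monotonic in $|\varepsilon|$, and lies between 0 and 1. The integral of the kernel over $a$ is $2b\tanh b$. Hence

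$$\int D\,d\varepsilon=2\int y\tanh\frac{\beta y}2\,dP=\int y\,(dP_--dP_+)=M_{-U_x/2}(x)-M_{U_x/2}(x).\tag{9}$$

The quantity $Y$ cancels in the last step because it depends only on the disorder. Lemma 3 now gives Eq. (7).

It remains to show that the area does not escape to infinite energy as $W\to\infty$. Consider a configuration drawn in the potential $-U_x/2$. Let $\Delta V_B$ be the change in $V(x)$ on reversing the set $B$, so that $|\Delta V_B|\le u|B|$. Since $e^{-\beta Y}=\langle e^{-\beta V(x)}\rangle_{-U_x/2}$,

$$e^{\beta y}=\frac{\sum_Be^{-\beta[E(B)+\Delta V_B]}}{\sum_Be^{-\beta E(B)}}\le\prod_i\Big(1+e^{-\beta(w_i-3u/2)}\Big).$$

Here we used Eq. (3) and the fact that the denominator is at least 1. Lemma 2 then bounds the second moment of the positive part of $y$ under $P_-$. For the negative part, $\int e^{-\beta y}dP_-=1$ implies $P_-(y<-t)\le e^{-\beta t}$. Thus $\int y^2dP\le C$. The kernel in Eq. (8) is at most $b^2/a^2$, so $D\le C/\varepsilon^2$. ∎

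The sum rule also limits the depth of the gap. Write $D_0=D(x,0)=\int\tanh^2b\,dP$. Applying the Cauchy-Schwarz inequality and $|\tanh b|\le|b|$ to Eq. (9), we obtain in the wide-band limit

$$\frac{A^2}{C}\le D_0\le\frac A{4T},\qquad D(x,\varepsilon)\ge\frac{D_0}{\cosh^2(\beta\varepsilon/2)} .\tag{10}$$

The last inequality follows directly from Eq. (8). The width of the gap, defined as area divided by depth, is therefore at least $\max(A,4T)$.

For a large homogeneous sample with periodic boundaries and $\nu_0=\partial n/\partial\mu$, Eq. (2) becomes

$$A=\int\frac{d^dk}{(2\pi)^d}\,\frac{\nu_0U_k^2}{1+\nu_0U_k}.\tag{11}$$

For the Coulomb interaction with dielectric constant $\kappa$, cut off at $k=1/\ell$, this gives

$$A_{3D}=\frac{2e^2q}{\pi\kappa}\arctan\frac1{q\ell},\qquad q^2=\frac{4\pi e^2\nu_0}\kappa,\tag{12}$$

$$A_{2D}=\frac{e^2q}\kappa\ln\Big(1+\frac1{q\ell}\Big),\qquad q=\frac{2\pi e^2\nu_0}\kappa .\tag{13}$$

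When $q\ell\ll1$, the cutoff drops out in three dimensions and $A_{3D}=e^2q/\kappa$.

A positive area is consistent with a fixed total number of levels. The missing levels are displaced to energies that diverge with $W$. The equation of Ref. [13] starts from uncorrelated levels and conserves their number at finite energies. Its high-temperature solution has zero area and a maximum on either side of the gap. Result 1 shows that the Gibbs state of Eq. (1) has neither feature.

### B. The area is conserved out of equilibrium

An electron-glass is seldom in equilibrium at the temperature where it is measured. Suppose that the sample was once in equilibrium, possibly at a much higher temperature, and then went through $K$ stages. Stage $k$ has its own inverse temperature $\beta_k$ and gate potential $v_k$, with $|v_k|\le c$ for some $c>0$. Its energy function is $H_k=H+\sum_iv_k(x_i)\sigma_i$.

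We make one assumption about the dynamics. Whenever $H_k(\sigma')>H_k(\sigma)$, the probability of passing from $\sigma$ at the start of the stage to $\sigma'$ at its end obeys

$$p_k(\sigma\to\sigma')\le e^{-\beta_k[H_k(\sigma')-H_k(\sigma)]}.\tag{14}$$

Any Markov dynamics that preserves the Gibbs distribution $\pi_k$ satisfies this for every waiting time, because $\pi_k(\sigma)\,p_k(\sigma\to\sigma')\le\pi_k(\sigma')$. Single-electron hops, many-electron hops and exchange with the leads are all allowed, and any set of sites may be frozen. A zero-temperature descent into a metastable state also satisfies Eq. (14).

We keep the gate potential out of the definition of $\varepsilon_i$. A uniform gate potential then moves the Fermi level, and the levels move only when charges rearrange.

**Result 2.** *Let $\rho'$ be the DOS after such a history, and let $h(x)$ be a bounded weight. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Then for large $R$,*

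$$\limsup_{W\to\infty}\left|\int\nu(dx)\,h(x)\left\{\int\chi(\varepsilon/R)\,[1-\rho'(x,\varepsilon)]\,d\varepsilon-A(x)\right\}\right|\le\frac C{\sqrt R}.\tag{15}$$

*The constant may depend on $K$, $c$, $h$, $\chi$ and the temperatures, but not on the rates or waiting times.*

*Proof.* We first bound the number of sites whose charge has changed. We then show that these changes carry no net flow of levels through the cutoff. The symbols $\varepsilon_i$, $w_i$, $E(B)$ and $\beta$ refer to the initial equilibrium state, and $\mathbb E$ now includes the dynamics.

Let $B_k$ be the set of sites whose charge after stage $k$ differs from its initial value. Choose $\gamma>0$ with $2\gamma\le\beta_k$ for all $k$, and define

$$J(B)=E(B)+\frac1\gamma\sum_i\ln\Big(1+e^{-\gamma(w_i-u/2-2c)}\Big).$$

Equation (3) gives

$$\sum_Be^{-\gamma[J(B)-2c|B|]}\le1,$$

and in particular $J(B)\ge2c|B|$. Put $J_k(B)=J(B)+\sum_{i\in B}v_k(x_i)\delta_i$. It follows that

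$$\tfrac12J\le J_k\le\tfrac32J,\qquad\sum_Be^{-\gamma J_k(B)}\le1 .$$

By Eq. (14), $p_k(B\to B')\le e^{-2\gamma[J_k(B')-J_k(B)]}$ for all $B$ and $B'$. Therefore

$$\sum_{B'}p_k(B\to B')\,e^{\gamma[J_k(B')-2J_k(B)]}\le1 .$$

Let $\zeta_k$ be the positive part of $J_k(B_k)-2J_k(B_{k-1})$. It exceeds $t$ with probability at most $e^{-\gamma t}$, and

$$J(B_k)\le6J(B_{k-1})+2\zeta_k .$$

The initial value $J(\emptyset)$ has bounded moments by Lemma 2. By induction, all moments of $m=|B_K|$ are bounded independently of $W$, the rates and the waiting times.

The final change in potential is $\Delta V(x)=\sum_{j\in B_K}U(x,x_j)\delta_j$, and $|\Delta V|\le um$. Level $i$ moves by $\Delta V(x_i)$, apart from a correction of at most $u$ at each of the $m$ changed sites. By Taylor's theorem, the change in $\sum_ih(x_i)\chi(\varepsilon_i/R)$ is

$$\frac1R\sum_i\alpha_i\,\Delta V(x_i)+O\Big(\frac mR\Big)+O\Big(\frac{m^2\,\mathcal N(2R+um)}{R^2}\Big).\tag{16}$$

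Here $\alpha_i=h(x_i)\chi'(\varepsilon_i/R)$, and $\mathcal N(t)$ counts the initial levels with $|\varepsilon|\le t$.

Lemma 2 gives $\mathbb E\,\mathcal N(t)^2\le Ct^2$ for large $t$. Splitting the average according to the value of $m$,

$$\mathbb E\big[m^2\mathcal N(2R+um)\big]\le C\sum_jj^2\,{\rm Prob}(m=j)^{1/2}\,(2R+uj)=O(R).$$

Both remainders in Eq. (16) therefore have mean $O(1/R)$.

For the first term, positivity of $U$ gives

$$\Big|\sum_i\alpha_i\,\Delta V(x_i)\Big|\le m\sqrt u\,\Big(\sum_{i,j}\alpha_iU_{ij}\alpha_j\Big)^{1/2}.\tag{17}$$

The last factor involves only initial levels in the shell $S=\{(x,\varepsilon):R\le|\varepsilon|\le2R\}$. The measure $|S|$ of this shell, with respect to $\nu(dx)\,d\varepsilon$, is proportional to $R$.

Let $\rho_2$ be the pair density of these levels. Of the four charge assignments of a pair, one has both costs positive and the other three have a cost at most $-R$. Lemma 2 thus gives $\rho_2\le1+Ce^{-\beta R}$.

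By Result 1, the mean number $\bar n$ of levels in $S$ lies between $|S|-C$ and $|S|$ for large $W$. Hence

$$\iint_{S\times S}\rho_2\ge\bar n^2-\bar n\ge|S|^2-CR .$$

Combined with the pointwise upper bound, this gives $\iint_{S\times S}|\rho_2-1|\le CR$.

Because $\int\chi'=0$, we may replace $\rho_2$ by $\rho_2-1$ in the off-diagonal part of $\mathbb E\sum\alpha_iU_{ij}\alpha_j$. That part is then $O(R)$, and so is the diagonal part. By Eq. (17) and the Cauchy-Schwarz inequality, the first term of Eq. (16) has mean $O(R^{-1/2})$.

Finally, Result 1 shows that the initial area under the cutoff is $A(x)+O(1/R)$ as $W\to\infty$. This proves Eq. (15). ∎

Relaxation can thus change the shape of the gap but not its area. After a quench, the gap can deepen only by filling in elsewhere. After a gate-voltage step, any area gained at the new Fermi level is lost from the rest of the spectrum, at every waiting time.

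Two sites provide a check that can be done by hand. Take $H=\phi_1n_1+\phi_2n_2+U_0n_1n_2$ with $U_0>0$ and flat distributions of the bare energies. Only the range $-U_0<\phi_2<0$ affects the DOS of site 1. In the ground state, $\varepsilon_1$ skips the interval $(\phi_2,\phi_2+U_0)$. Integrating over $\phi_2$ gives a triangular depletion, $U_0-|\varepsilon|$ for $|\varepsilon|<U_0$.

Now forbid the direct hop, and populate the states $(1,0)$ and $(0,1)$ equally whenever both are stable against single-site changes. The depletion becomes a rectangle of height $U_0/2$ on $|\varepsilon|<U_0$. The depth is halved, but both shapes have area $U_0^2$. This agrees with the lowest order of Eq. (2), $A\simeq\int U_x^2\,d\nu$.

### C. The conductance anomaly is always a dip

We describe a fast gate sweep in the rigid-level picture [3]. The sample is equilibrated with its Fermi level at zero. The Fermi level is then moved to $\mu$ while the levels are held fixed. This neglects the shifts caused by the injected charge, an assumption not needed for Results 1 and 2.

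Let $G_\mu$ be the conductance of the Miller-Abrahams network [18] with bonds

$$G_{ij}\propto\exp\Big[-\frac{2r_{ij}}\xi-\frac{|\varepsilon_i-\mu|+|\varepsilon_j-\mu|+|\varepsilon_i-\varepsilon_j|}{2T}\Big].$$

Here $\xi$ is the localization length, and the two contacts are nodes at energy $\mu$. The network contains the levels in the window $\Lambda=\{(x,\varepsilon):|\varepsilon-\mu|<\varepsilon_c\}$, with $\varepsilon_c$ fixed but arbitrarily large. We write $z=(x,\varepsilon)$ and $dz=\nu(dx)\,d\varepsilon$.

Let $G_\infty$ be the conductance of the same network built on uncorrelated Poisson levels of intensity $dz$. Its distribution does not depend on $\mu$.

**Result 3.** *For any nondecreasing function $\Theta$ with values in $[0,1]$, and up to errors $O(W^{-1/2})$,*

$$0\le\mathbb E\,\Theta(G_\infty)-\mathbb E\,\Theta(G_\mu)\le\int_\Lambda D\,dz .\tag{18}$$

*The upper bound is $O(\mu^{-2})$ at large $|\mu|$. If $\Theta$ is strictly increasing and $\int A\,d\nu>0$, the difference at any fixed $\mu$ stays bounded away from zero as $W\to\infty$.*

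Taking $\Theta$ to be a step function shows that the whole conductance distribution is shifted downward. It returns to the plateau $G_\infty$ on both sides of the equilibration point.

*Proof.* We show that the density of levels is at most the bare one even when all other levels are given. Such a bound is known to imply domination by a Poisson process [19]. We give the short argument in order to control the errors (compare Ref. [20]).

Describe the sample and its state by the set $\eta=\{(x_i,\varepsilon_i,\sigma_i)\}$. At fixed charges, the change from bare energies to levels has unit Jacobian. The probability density of $\eta$ is therefore proportional to

$$\frac{\prod_ig(\phi_i)}{Z(\eta)},\qquad Z(\eta)=\sum_Be^{-\beta E(B)} .$$

Insert a point $(x,\varepsilon,\pm\frac12)$ while keeping all other levels fixed. This changes each $\phi_j$ by $\mp U(x,x_j)/2$, and multiplies the density by

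$$\lambda_\pm=\frac{g(\varepsilon-V(x))\,L_{\pm U_x/2}}{1+a_\pm},\qquad a_\pm=\frac{e^{\pm\beta\varepsilon}}{Z(\eta)}\sum_Be^{-\beta E(B)\pm\beta\Delta V_B}.$$

The Cauchy-Schwarz inequality gives $a_+a_-\ge1$. This is equivalent to

$$\frac1{1+a_+}+\frac1{1+a_-}\le1 .$$

The conditional level density $\lambda=\lambda_++\lambda_-$ is thus at most the larger of $L_{\pm U_x/2}$. Its mean is $\rho$, and Eq. (4) gives

$$\mathbb E(\lambda-1)_+=O(W^{-1/2}),\tag{19}$$

where $(\cdot)_+$ denotes the positive part.

Now interpolate between the two sets of levels in $\Lambda$. Form $\eta_t$ by keeping each level of $\eta$ with probability $t$ and adding independent Poisson levels of intensity $(1-t)\,dz$. Put $F=\Theta(G_\mu)$ and $\nabla_zF(\eta_t)=F(\eta_t\cup z)-F(\eta_t)$.

Differentiating with respect to the retention probability gives a sum of these increments over the points of $\eta$. Because $\lambda$ is the ratio of densities with and without a point, the mean of that sum is $\int\mathbb E(\lambda\nabla_zF)\,dz$. The Poisson part contributes $-\int\mathbb E(\nabla_zF)\,dz$. Hence

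$$\mathbb E\,\Theta(G_\infty)-\mathbb E\,\Theta(G_\mu)=\int_0^1dt\int_\Lambda dz\;\mathbb E\big[(1-\lambda)\,\nabla_zF(\eta_t)\big].\tag{20}$$

Adding a node cannot reduce the conductance of a resistor network, so $0\le\nabla_zF\le1$. Equation (19) then gives the lower bound in Eq. (18). The upper bound follows from $\mathbb E(1-\lambda)_+=D+O(W^{-1/2})$.

To prove strictness, let $n$ be the number of levels of $\eta$ in $\Lambda$. Given $\eta$, the set $\eta_t$ is empty with probability at least $(1-t)^ne^{-|\Lambda|}$. Up to $O(W^{-1/2})$, the right side of Eq. (20) is therefore at least

$$e^{-|\Lambda|}\int_\Lambda\nabla_zF(\emptyset)\;\mathbb E\frac{(1-\lambda)_+}{n+1}\,dz\;\ge\;\frac{e^{-|\Lambda|}}{1+|\Lambda|}\int_\Lambda\nabla_zF(\emptyset)\,D^2\,dz .$$

The second step uses the Cauchy-Schwarz inequality, $\mathbb En\le|\Lambda|$, and $\mathbb E(1-\lambda)_+\ge D$. A single site connects the two contacts, so $\nabla_zF(\emptyset)>0$. By Eq. (10), the last integral is bounded away from zero. ∎

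This last estimate establishes the sign but not the size of the effect. By particle-hole symmetry the dip is even in $\mu$. We have proved monotonic wings for the DOS only, and not for the network conductance.

### D. Relation to the experiments

The conjecture of Ref. [5] has two parts. One is that the memory-dip is generic. The other is that its relaxation is inherently slow when $N$ is large.

Within the model and the rigid-level picture, the results above establish the first part. A dip needs no special defect, and it appears for any spatial distribution of the sites. The area of the underlying gap depends only on $\partial n/\partial\mu$ and the interaction. In a homogeneous sample it increases with $\partial n/\partial\mu$, as Eq. (11) shows.

This agrees in direction with the observation that the dip of Ge$_x$Te is narrower than that of GeSb$_x$Te$_y$, which has the larger $N$ [5]. We do not claim a quantitative fit. The energy $A$ is an area in the DOS, whereas the measured width belongs to $G(V_g)$. In a real sweep the fast electrons also follow the gate, so only part of the gap is left behind.

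Tunneling offers a direct test. The sequential current from a weakly coupled metal electrode at chemical potential $\mu_t$ is proportional to $\sum_ih(x_i)[f(\varepsilon_i-\mu_t)-n_i]$, where $h$ is the tunneling rate. Its derivative with respect to $\mu_t$ is the thermally smeared DOS, in or out of equilibrium, and smearing preserves area. The area missing from the normalized differential conductance should therefore equal the $h$-weighted mean of $A$, independently of temperature, age and gate history. The test requires a bias range that covers the tails of the gap and stays well inside the band. A nearby screening plane, like the one used in Ref. [21], lowers $U_k$ and should reduce the area by the amount given by Eq. (11).

The results have limits. The model is classical, with localized states assumed from the outset, so it does not describe the loss of the dip in the diffusive regime. The wide-band limit is taken at an arbitrary but fixed sample size, and our error bounds are not uniform in that size.

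The second part of the conjecture is not proved here. Later experiments attribute the slow relaxation to the magnitude of the disorder [22]. Result 2 constrains any theory of that relaxation based on Eq. (1): whatever rates it assumes, it must move the missing levels from one energy to another while keeping their total area equal to $A$.
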